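\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,tikz-cd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbb X}
\newcommand{\V}{\mathbb V}
\newcommand{\Ps}{\mathcal P}
\newcommand{\Cat}{\mathbb C\mathbf{at}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Alg}{\mathbf{Alg}}
\newcommand{\Kl}{\mathbf{Kl}}
\newcommand{\Opalg}{\mathbf{Opalg}}
\newcommand{\lto}{\nrightarrow}
\newcommand{\tto}{\Rightarrow}
\newcommand{\dd}{\mathbin{;}}
\newcommand{\rf}{\mathbin{\blacktriangleleft}}

\title{The nerve theorem without exactness}
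\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Relative monad, nerve theorem, virtual equipment, exactness, formal category theory}
\subjclass[2020]{18D70, 18D65, 18C15, 18C20, 18D60, 18D20}

\begin{document}

\begin{abstract}
The nerve theorem presents the algebras for a relative monad as a pullback of the presheaves on its free algebras. Arkor and McDermott established it in every exact virtual equipment. We remove the assumption of exactness. In an arbitrary virtual equipment, and for an arbitrary resolution of a relative monad with dense root, we show that the comparison tight-cell into the algebra object is dense, and identifies the algebras with those presheaves in the pullback that satisfy a sheaf condition. We then give two conditions that are together necessary and sufficient for the whole pullback to be an algebra object, and show by example that neither can be dropped. As applications, we obtain the nerve theorem in equipments with stable local reflexive coequalisers, and classify the enriched relative adjunctions for which it holds. Finally, we prove a converse: in the presence of presheaf objects and opalgebra objects, the nerve theorem for all relative monads is equivalent to exactness up to isomorphism.
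\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The algebras for a monad can be reconstructed from the free algebras. Each algebra determines a presheaf on the Kleisli category, by taking homomorphisms out of free algebras, and Linton observed that the presheaves so obtained are those whose restriction to the base category is representable \cite{Lin69}. Arkor and McDermott \cite{AM25} extended this description to relative monads \cite{ACU15}. If $j \colon A \to E$ is dense and $T$ is a $j$-monad, then the following square is a pullback, where $n_j$ is the nerve of $j$.
\[\begin{tikzcd}
\Alg(T) \ar[r,hook] \ar[d,"u_T"'] & \Ps(\Kl(T)) \ar[d,"k_T^*"] \\
E \ar[r,hook,"n_j"'] & \Ps A
\end{tikzcd}\]

Their main theorem \cite[Theorem 7.14]{AM25} is a formal version of this statement. It concerns an \emph{exact} virtual equipment, a dense tight-cell $j$, and a $j$-monad $T$ for which $A$ and the opalgebra (Kleisli) object admit presheaf objects. It says that a tight-cell into $E$ is an algebra object for $T$ if and only if it is the pullback of $k_T^*$ along $n_j$, and that the comparison tight-cell $i_T$ is then dense and fully faithful. Exactness is a global assumption: it requires every loose-monad, and every module between loose-monads, to admit a well-behaved colimit called its collapse. The conclusion mentions none of these colimits, and makes sense in every virtual equipment. One would therefore like to know whether it is true in every virtual equipment.

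The primary purpose of this paper is to settle this question, and to give the form of the theorem that does hold in general. Let $\X$ be any virtual equipment and let $j$ be dense. We do not assume that $T$ has an opalgebra object. Instead we take any resolution $\ell \dashv_j r$ of $T$, with apex $C$, and consider the following square, in which $i \colon C \to \Alg(T)$ is the comparison tight-cell.
\begin{equation}\label{square}
\begin{tikzcd}
\Alg(T) \ar[r,"n_i"] \ar[d,"u_T"'] \ar[dr,phantom,"\cong"] & \Ps C \ar[d,"\ell^*"] \\
E \ar[r,"n_j"'] & \Ps A
\end{tikzcd}
\end{equation}
At this level of generality the square commutes only up to isomorphism, so we work with bipullbacks, and with algebra objects up to equivalence. We establish the following.
\begin{enumerate}
\item Whenever the algebra object exists, $i$ is dense, and $\Alg(T)$ is the reflective subobject of the bipullback given by a sheaf condition that depends only on $\ell$. Thus \eqref{square} becomes a bipullback when $\Ps C$ is replaced by the object of sheaves (Theorem~\ref{unconditional}).
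\item The bipullback of $\ell^*$ along $n_j$ is an algebra object \emph{if and only if} its projection to $E$ is conservative and every algebra admits a nerve (Corollary~\ref{main}). The second condition is automatic if $T$ has an algebra object or $\X$ has local equalisers.
\item Neither condition can be dropped, even when $C$ is a strict opalgebra object. Both implications of \cite[Theorem 7.14]{AM25} are false without exactness (Theorems~\ref{counter1} and~\ref{counter2}).
\item Both conditions hold for an opalgebra object with a presheaf object, provided certain tensor products of modules exist. In particular, exactness may be replaced by the existence of composites and stable local reflexive coequalisers (Corollary~\ref{coequalisers}).
\item If $\X$ admits all presheaf objects and opalgebra objects, then the nerve theorem holds for all relative monads if and only if $\X$ is exact up to isomorphism (Theorem~\ref{converse}).
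\end{enumerate}
The strict theorem of \cite{AM25} is recovered as a special case in Appendix~\ref{strictness}.

\subsection{Nerves and sheaves}

Our secondary purpose is to locate the role of exactness. In \cite{AM25}, an algebra is regarded as a module, and the module is turned into a presheaf by taking its collapse, which is a colimit. There is a second way to obtain a presheaf from an algebra $e$: take the homomorphisms from $r$ to $e$. This is a limit, which we call the \emph{nerve} of $e$. It is right adjoint to the passage from the bipullback to algebras, and it is fully faithful. As in the proof of Beck's monadicity theorem, the adjunction is then an equivalence precisely when its left adjoint is conservative. In an exact equipment the two constructions agree and every presheaf is a sheaf, so the distinction is invisible.

Formal versions of Linton's theorem for non-relative monads are due to Street \cite[Theorem 35]{Str74}, Street and Walters \cite[Proposition 22]{SW78}, and Wood \cite[Proposition 7]{Woo85}. Collapses originate in Wood's Axiom 5, and are studied in \cite{GS16,Sch15,Kaw25}. The interplay between Kleisli objects and local colimits that underlies Section~\ref{tensors} goes back to the theory of collages \cite{CKW87}. Our cones are modelled on the semanticisers of \cite[\S6]{AM25}, and on the description of relative monads as sections in \cite[\S4]{AM25}. For ordinary categories, the density of the comparison functor of an adjunction is an easy consequence of Linton's theorem, and we claim no novelty for that case.

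\subsection{Outline of the paper}

Section~\ref{ordinary} states the theorem for ordinary categories, and Section~\ref{prerequisites} recalls the formal setting. In Sections~\ref{cones} and~\ref{sheaves} we study the cones associated to a resolution, and characterise the nerves among them. The formal nerve theorem is proved in Section~\ref{formal}, and its conditions are shown to be independent in Section~\ref{counterexamples}. We treat tensor products in Section~\ref{tensors} and enriched categories in Section~\ref{enriched}. Section~\ref{exactness} contains the converse, and Appendix~\ref{strictness} deals with strict universal properties. Throughout, density of the root is assumed only where stated.

\subsection{Notation}

We write $gf$ for the composite of tight-cells $f \colon X \to Y$ and $g \colon Y \to Z$. A semicolon denotes composition in diagrammatic order. Numbered references to \cite{AM25} follow the arXiv version.

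\section{The nerve theorem for ordinary categories}\label{ordinary}

Although $\Cat$ is exact, the sheaf condition can already be seen there, by using a resolution other than the Kleisli resolution. Given a functor $\ell \colon A \to C$, call a presheaf on $C$ an \emph{$\ell$-sheaf} if it is the right Kan extension of its restriction to the full image of $\ell$. The following is the case $\V = \Set$ of Theorem~\ref{enriched-theorem}.

\begin{theorem}
Let $j \colon A \to E$ be a dense functor, and let $\ell \dashv_j r$ be a resolution of a $j$-monad $T$ with apex $C$, where $A$ and $C$ are small. The functor $n_i \colon \Alg(T) \to [C^{\mathrm{op}}, \Set]$ is fully faithful. Its essential image comprises the $\ell$-sheaves whose restriction to $A$ has the form $E(j{-}, e)$ up to isomorphism. The square \eqref{square} is a bipullback if and only if every object of $C$ is a retract of an object $\ell a$.
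\end{theorem}

\begin{example}
Let $j$ be the inclusion of finite ordinals into sets, and let $T$ be the $j$-monad whose algebras are groups. Any small full subcategory $C$ of groups containing the finitely generated free groups is the apex of a resolution. If $C$ comprises the free groups of finite rank, every presheaf is a sheaf and we obtain a bipullback. If $C$ comprises the finitely presented groups, the sheaf condition is needed, since $\mathbb Z/2$ is not a retract of a free group.
\end{example}

In a non-exact equipment, the opalgebra object itself can behave like the second choice of $C$.

\section{Formal categorical prerequisites}\label{prerequisites}

We work in a virtual equipment $\X$ \cite{CS10}, with the conventions of \cite[\S3]{AM25}. We take restrictions to be strictly functorial, which loses no generality \cite[Theorem A.1]{AM25}.

\subsection{Calculating with 2-cells}

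A loose-cell $p \colon X \lto Y$ has restrictions $p(f, g)$, where $f$ has codomain $Y$ and $g$ has codomain $X$. We write $\vec s$ for a possibly empty chain of loose-cells. Tight frames are absorbed into restrictions, so all our 2-cells are globular. In particular, a 2-cell $f \tto f'$ between tight-cells into $Y$ is a nullary 2-cell into $Y(f, f')$.

We write a 2-cell $\phi \colon p_1, \ldots, p_n \tto q$ as an expression $\phi(x_1, \ldots, x_n)$ with one variable $x_i \in p_i$ for each loose-cell, and write $s$ for the list of variables of $\vec s$. Pasting is written as substitution, and a 2-cell keeps its name when restricted along tight-cells (cf.\ \cite{NL23}). Each variable occurs once, in order. Every equation below is therefore an equation between pasted 2-cells, and makes no reference to elements.

The actions of loose-identities on a loose-cell are written $h \dd x$ and $x \dd h$, the nullary 2-cell into $X(1,1)$ is written $1$, and a tight-cell $f \colon X \to Y$ gives a 2-cell $f({-}) \colon X(1,1) \tto Y(f,f)$. We use the following standard facts \cite[\S7]{CS10}.
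\begin{itemize}
\item \emph{Naturality.} The actions are associative and unital, and tight-cells preserve $1$ and composition. Every 2-cell commutes with the actions at each object of its frame.
\item \emph{Composition.} The actions $Y(f,1), p \tto p(f,1)$ and $p, X(1,g) \tto p(1,g)$ are opcartesian. Thus a 2-cell with $p(f,1)$ in its domain is specified uniquely by giving its values on $h \dd x$, and dually.
\item \emph{Bending.} Sending $\phi$ to $h \dd \phi(s)$ is a bijection from 2-cells $\vec s \tto q(f,1)$ to 2-cells $Y(1,f), \vec s \tto q$. Dually, sending $\phi$ to $\phi(s) \dd h$ is a bijection from 2-cells $\vec s \tto q(1,g)$ to 2-cells $\vec s, X(g,1) \tto q$.
\end{itemize}

A tight-cell $f$ is \emph{fully faithful} if $f({-})$ is invertible. It is \emph{conservative} if a 2-cell $\alpha$ between tight-cells is invertible whenever $f\alpha$ is. Following \cite{CJSV94}, it is \emph{liberal} if $\alpha$ is invertible whenever $\alpha f$ is. We say that $\X$ has \emph{local equalisers} if each parallel pair of 2-cells $p \tto q$ has an equaliser that is universal among 2-cells $\vec s \tto p$.

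\subsection{Density and presheaf objects}

A right lift $q \rf p$ represents the 2-cells $p, \vec s \tto q$ as 2-cells $\vec s \tto q \rf p$. A loose-cell $\pi \colon S \lto C$ is \emph{dense} if sending $\alpha$ to $z \dd \alpha(s)$ is a bijection from 2-cells $\vec s \tto S(f,f')$ to 2-cells $\pi(1,f), \vec s \tto \pi(1,f')$. By bending, it suffices to check this for $f = f' = 1$. A tight-cell $j \colon A \to E$ is dense if $E(j,1)$ is.

A \emph{presheaf object} for $A$ is a dense loose-cell $\pi_A \colon \Ps A \lto A$ such that each loose-cell $p$ into $A$ equals $\pi_A(1, \breve p)$ for a unique tight-cell $\breve p$. The tight-cells classifying $A(1,1)$, $E(j,1)$ and $\pi_C(\ell,1)$ are denoted $y_A$, $n_j$ and $\ell^*$. If $\Ps A$ exists, then $q \rf p$ exists for all loose-cells $p, q$ into $A$, and $\Ps A(y_A, 1) \cong \pi_A$, so that $y_A$ is dense \cite[Lemmas 7.4 and 7.8]{AM25}.

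\subsection{Relative monads, algebras and opalgebras}

A \emph{$j$-monad} $T$ comprises $t \colon A \to E$, $\eta \colon j \tto t$ and $\dagger \colon E(j,t) \tto E(t,t)$ satisfying
\[\eta \dd x^\dagger = x, \qquad \eta^\dagger = 1, \qquad (w \dd x^\dagger)^\dagger = w^\dagger \dd x^\dagger.\]
An \emph{algebra} with domain $D$ comprises $e \colon D \to E$ and $\rtimes \colon E(j,e) \tto E(t,e)$ satisfying
\[\eta \dd x^\rtimes = x, \qquad (w \dd x^\rtimes)^\rtimes = w^\dagger \dd x^\rtimes.\]
For instance, $(t, \dagger)$ is an algebra. An \emph{$\vec s$-graded morphism} $e \to e'$ is a 2-cell $\epsilon \colon \vec s \tto E(e,e')$ with $x^\rtimes \dd \epsilon(s) = (x \dd \epsilon(s))^{\rtimes'}$. Graded morphisms compose. A morphism graded by the empty chain is \emph{ungraded}, and is invertible as soon as its underlying 2-cell is.

We shall meet three kinds of structure: algebras, cones and squares. Each has a domain and composable graded morphisms. Each structure $u$ with domain $U$ has a restriction $uf$ along any tight-cell $f$ into $U$, and each 2-cell $\vec s \tto U(f,f')$ induces an $\vec s$-graded morphism $uf \to uf'$.

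\begin{definition}
In a class of such structures closed under restriction, $u$ is \emph{universal} if
\begin{itemize}
\item[(U1)] every member of the class is isomorphic to some $uf$;
\item[(U2)] every $\vec s$-graded morphism $uf \to uf'$ is induced by a unique 2-cell $\vec s \tto U(f,f')$.
\end{itemize}
It is \emph{strictly universal} if, moreover, every member is equal to $uf$ for a unique $f$.
\end{definition}

A strictly universal algebra is an \emph{algebra object} in the sense of \cite[Definition 3.4]{AM25}, and a universal algebra is the corresponding notion up to equivalence.

\begin{remark}\label{transfer}
Suppose an assignment between two such classes commutes with composition, restriction and induced morphisms. If it is surjective up to isomorphism and bijective on graded morphisms, then it preserves and reflects (U1) and (U2), and hence universality.
\end{remark}

A \emph{square} over a cospan $n \colon E \to B \leftarrow S : b$ comprises tight-cells $e \colon D \to E$ and $f \colon D \to S$ and an isomorphism $\omega \colon bf \cong ne$. A graded morphism of squares is a pair $\epsilon \colon \vec s \tto E(e,e')$ and $\alpha \colon \vec s \tto S(f,f')$ with $b(\alpha(s)) \dd \omega' = \omega \dd n(\epsilon(s))$. A \emph{bipullback} is a universal square. The \emph{pullbacks} of \cite[Definition 7.12]{AM25} are the strictly universal squares among those for which $\omega$ is an identity.

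A \emph{resolution} $\ell \dashv_j r$ of $T$ comprises $\ell \colon A \to C$ and $r \colon C \to E$ with $r\ell = t$, such that
\[g^\sharp := \eta \dd r(g) \colon C(\ell,1) \tto E(j,r)\]
is invertible, and $(m^\sharp)^\dagger = r(m)$ for $m \in C(\ell,\ell)$. Note that $(m \dd g)^\sharp = m^\sharp \dd r(g)$. From now on, the variables $g$ and $m$ range over $C(\ell,1)$ and $C(\ell,\ell)$ respectively.

The loose-cell $E(j,t)$ is a loose-monad $E(j,T)$, with unit $\eta$ and multiplication $w \dd x^\dagger$. An \emph{opalgebra} is a tight-cell $f \colon A \to B$ with a loose-monad morphism $E(j,T) \tto B(f,f)$ \cite[Lemma 6.1]{AM25}. An opalgebra $k_T \colon A \to \Opalg(T)$ is an \emph{opalgebra object} if each opalgebra $f$ is induced by a unique tight-cell $\bar f \colon \Opalg(T) \to B$, and each 2-cell $\vec s, B(1,f) \tto B'(1,f')$ commuting with the right actions of $E(j,T)$ is the restriction of a unique 2-cell $\vec s, B(1,\bar f) \tto B'(1,\bar f')$. In that case $k_T$ is the left adjoint of a resolution, the \emph{Kleisli resolution}, and its opalgebra structure is inverse to $\sharp$ \cite[Corollary 6.51]{AM24}.

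\section{The cones associated to a resolution}\label{cones}

In this section and the next two, we fix a resolution $\ell \dashv_j r$ of a $j$-monad $T$. Our first task is to describe the squares over the cospan of \eqref{square} without mentioning presheaf objects, and to compare them with algebras.

\subsection{Cones and algebras}

\begin{definition}
A \emph{cone} with domain $D$ comprises a tight-cell $e \colon D \to E$, a loose-cell $p \colon D \lto C$, and a 2-cell $\chi \colon p \tto E(r,e)$ for which
\[\theta(z) := \eta \dd \chi(z) \colon p(\ell,1) \tto E(j,e)\]
is invertible. An \emph{$\vec s$-graded morphism} $(e,p,\chi) \to (e',p',\chi')$ is a pair of 2-cells $\epsilon \colon \vec s \tto E(e,e')$ and $\psi \colon p, \vec s \tto p'$ satisfying
\begin{equation}\label{cone-morphism}
\chi'(\psi(z,s)) = \chi(z) \dd \epsilon(s).
\end{equation}
The restriction of a cone along $f$ is $(ef, p(1,f), \chi)$. A 2-cell $\alpha \colon \vec s \tto D(f,f')$ induces the morphism $(e(\alpha(s)),\ z \dd \alpha(s))$.
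\end{definition}

For example, $c_0 := (r, C(1,1), r({-}))$ is a cone, with $\theta = \sharp$. For every cone, naturality of $\chi$ gives
\begin{equation}\label{theta}
\theta(g \dd z) = g^\sharp \dd \chi(z).
\end{equation}
Precomposing \eqref{cone-morphism} with $\eta$ gives, for $z \in p(\ell,1)$,
\begin{equation}\label{theta-morphism}
\theta'(\psi(z,s)) = \theta(z) \dd \epsilon(s).
\end{equation}

\begin{lemma}\label{Phi}
For each cone $c = (e,p,\chi)$, the equation $\theta(z)^\rtimes = \chi(z)$ defines an algebra $\Phi c = (e, \rtimes)$, and $\chi$ is a $p$-graded morphism $\Phi c_0 \to \Phi c$. If $(\epsilon, \psi)$ is a graded morphism of cones, then $\Phi(\epsilon,\psi) := \epsilon$ is a graded morphism of algebras.
\end{lemma}

\begin{proof}
The first algebra law is the definition of $\theta$. By \eqref{theta},
\[(g^\sharp \dd \chi(z))^\rtimes = \chi(g \dd z) = r(g) \dd \chi(z).\]
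Restricting along $\ell$, with $x = \theta(z)$, gives $(m^\sharp \dd x^\rtimes)^\rtimes = (m^\sharp)^\dagger \dd x^\rtimes$, which is the second law. The algebra structure of $\Phi c_0$ sends $g^\sharp$ to $r(g)$, so the displayed equation also says that $\chi$ is a morphism. Finally, by \eqref{theta-morphism} and \eqref{cone-morphism},
\[(\theta(z) \dd \epsilon(s))^{\rtimes'} = \chi'(\psi(z,s)) = \theta(z)^\rtimes \dd \epsilon(s). \qedhere\]
\end{proof}

Clearly $\Phi$ commutes with composition, restriction and induced morphisms. We write $r$ for the algebra $\Phi c_0$; its restriction along $\ell$ is $(t,\dagger)$. Thus a 2-cell $\epsilon \colon \vec s \tto E(r,e)$ is a morphism $r \to e$ when
\begin{equation}\label{r-morphism}
r(g) \dd \epsilon(s) = (g^\sharp \dd \epsilon(s))^\rtimes.
\end{equation}

\subsection{The nerve of an algebra}

\begin{definition}
A \emph{hom} from an algebra $d$ to an algebra $e$ is a loose-cell $p$ with a $p$-graded morphism $\chi \colon d \to e$, such that every $\vec s$-graded morphism $d \to e$ equals $\chi(\psi(s))$ for a unique $\psi \colon \vec s \tto p$. A \emph{nerve} of $e$ is a hom from $r$ to $e$. We say that a cone $c = (e,p,\chi)$ \emph{is a nerve} if $\chi$ is a nerve of $\Phi c$.
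\end{definition}

\begin{lemma}\label{nerves}
\leavevmode
\begin{enumerate}
\item If $p$ is a hom from $d$ to $e$, then $p(f,f')$ is a hom from $df$ to $ef'$.
\item If $(p,\chi)$ is a nerve of an algebra $(e,\rtimes)$, then $c = (e,p,\chi)$ is a cone and $\Phi c = (e,\rtimes)$.
\item A cone $c'$ is a nerve if and only if, for every cone $c$ and chain $\vec s$, the assignment $\Phi$ is a bijection from $\vec s$-graded morphisms $c \to c'$ to $\vec s$-graded morphisms $\Phi c \to \Phi c'$.
\end{enumerate}
In particular, the class of nerves is closed under restriction and isomorphism.
\end{lemma}

\begin{proof}
(1) Let $\epsilon$ be a morphism $df \to ef'$. By naturality of the extension operators, its bend $d(h) \dd \epsilon(s) \dd e(h')$ is a morphism $d \to e$, and so factors uniquely through $\chi$. Bending is bijective and commutes with postcomposition by $\chi$. Hence $\epsilon$ factors uniquely through the restriction of $\chi$.

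(2) By the second algebra law, $\rtimes \colon E(j,e) \tto E(t,e)$ is a morphism $t \to e$. Any morphism $\epsilon \colon t \to e$ satisfies $\epsilon(s) = \eta^\dagger \dd \epsilon(s) = (\eta \dd \epsilon(s))^\rtimes$, and $\rtimes$ is split monic. So $\rtimes$ is a hom from $t$ to $e$. By (1), so is $p(\ell,1)$. Hence there is an invertible $\vartheta \colon p(\ell,1) \tto E(j,e)$ with $\vartheta(z)^\rtimes = \chi(z)$. Precomposing with $\eta$ shows that $\vartheta = \theta$.

(3) Suppose $c'$ is a nerve and $\epsilon \colon \Phi c \to \Phi c'$ is a morphism. Then $\chi(z) \dd \epsilon(s)$ is a composite of morphisms $r \to \Phi c \to \Phi c'$, so there is a unique $\psi$ satisfying \eqref{cone-morphism}. For the converse, take $c = c_0$. A 2-cell $C(1,1), \vec s \tto p'$ is the bend of a unique $\psi \colon \vec s \tto p'$, and \eqref{cone-morphism} then says that $\epsilon(s) = \chi'(\psi(s))$. So bijectivity of $\Phi$ on morphisms $c_0 \to c'$ is the universal property of the nerve.
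\end{proof}

If $u \colon U \to E$ is a universal algebra, (U1) provides a \emph{comparison} tight-cell $i \colon C \to U$ with $ui \cong r$ as algebras.

\begin{lemma}\label{existence}
Every algebra admits a nerve in each of the following cases.
\begin{enumerate}
\item $T$ admits a universal algebra $u \colon U \to E$. The nerve of $uf$ is then $U(i,f)$.
\item $A$ admits a presheaf object and $\X$ has local equalisers.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (U2), $U(i,f)$ is a hom from $ui \cong r$ to $uf$. By (U1), every algebra is isomorphic to some $uf$.

(2) The expressions $r(g) \dd x$ and $(g^\sharp \dd x)^\rtimes$ define two 2-cells $C(\ell,1), E(r,e) \tto E(t,e)$. They transpose to a parallel pair $E(r,e) \tto E(t,e) \rf C(\ell,1)$. By \eqref{r-morphism}, a 2-cell into $E(r,e)$ equalises this pair exactly when it is a morphism $r \to e$. So the local equaliser is a nerve.
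\end{proof}

\subsection{Cones and bipullbacks}

When the root is dense, $\chi$ carries no more information than $\theta$.

\begin{lemma}\label{dense-cones}
If $j$ is dense, then cones correspond bijectively to triples $(e,p,\theta)$ with $\theta \colon p(\ell,1) \cong E(j,e)$, and \eqref{cone-morphism} is equivalent to \eqref{theta-morphism}.
\end{lemma}

\begin{proof}
By density, sending $\chi \colon p, \vec s \tto E(r,e)$ to $g^\sharp \dd \chi(z,s)$ is a bijection onto the 2-cells $C(\ell,1), p, \vec s \tto E(j,e)$. We have $g^\sharp \dd \chi(z,s) = \eta \dd \chi(g \dd z, s)$. By composition, it follows that $\chi \mapsto \eta \dd \chi(z,s)$ is a bijection onto the 2-cells $p(\ell,1), \vec s \tto E(j,e)$. Both claims follow.
\end{proof}

\begin{lemma}\label{bipullback}
Let $j$ be dense and let $A$ admit a presheaf object. Let $\pi \colon S \lto C$ be a dense loose-cell, and let $\ell^* \colon S \to \Ps A$ classify $\pi(\ell,1)$. Each square $(e,f,\omega)$ over $n_j$ and $\ell^*$ determines a cone with loose-cell $\pi(1,f)$. The square is a bipullback if and only if this cone is universal among the cones whose loose-cell is isomorphic to some $\pi(1,f')$.
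\end{lemma}

\begin{proof}
We have $\pi_A(1, \ell^* f) = \pi(\ell, f)$ and $\pi_A(1, n_j e) = E(j,e)$. By density of $\pi_A$, the equation $\theta(z) = z \dd \omega$ is a bijection between isomorphisms $\omega \colon \ell^* f \cong n_j e$ and isomorphisms $\theta \colon \pi(\ell,f) \cong E(j,e)$. By Lemma~\ref{dense-cones}, each square therefore determines a cone, and each cone in the given class is isomorphic to such a cone.

By density of $\pi$, the 2-cells $\alpha \colon \vec s \tto S(f,f')$ correspond to the 2-cells $\psi \colon \pi(1,f), \vec s \tto \pi(1,f')$. When the two sides of $\ell^*(\alpha(s)) \dd \omega' = \omega \dd n_j(\epsilon(s))$ act on $z \in \pi(\ell,f)$, they give the two sides of \eqref{theta-morphism}. The two equations are thus equivalent, by density of $\pi_A$. Now apply Remark~\ref{transfer}.
\end{proof}

Taking $\pi = \pi_C$, the bipullbacks of the cospan in \eqref{square} correspond to the universal cones.

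\section{Sheaves and effective tight-cells}\label{sheaves}

The definition of a nerve refers to algebras. We now describe the nerves by a condition that involves only $\ell$.

An \emph{$\ell$-module} is a loose-cell $q \colon D \lto A$ with a 2-cell $m \cdot x \colon C(\ell,\ell), q \tto q$ satisfying $1 \cdot x = x$ and $(m \dd m') \cdot x = m \cdot (m' \cdot x)$. A 2-cell $\phi \colon q, \vec s \tto q'$ between modules is \emph{equivariant} if $\phi(m \cdot x, s) = m \cdot \phi(x,s)$. For every $p \colon D \lto C$, the restriction $p(\ell,1)$ is a module.

\begin{definition}
A loose-cell $p \colon D \lto C$ is an \emph{$\ell$-sheaf} if every equivariant 2-cell $C(\ell,1), \vec s \tto p(\ell,1)$ equals $g \dd \psi(s)$ for a unique $\psi \colon \vec s \tto p$. A \emph{sheaf object} for $\ell$ is a dense sheaf $\pi \colon S \lto C$ such that every sheaf is isomorphic to some $\pi(1,f)$. We say that $\ell$ is \emph{effective} if every loose-cell into $C$ is a sheaf and every module is isomorphic to some $p(\ell,1)$.
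\end{definition}

Sheaf objects are a non-strict instance of the presheaf objects for a class of loose-cells in \cite{AM26}.

\begin{lemma}\label{sheaf-lemma}
Let $p$ be a sheaf. Then each $p(1,f)$ is a sheaf. For every $p'$, restriction along $\ell$ is a bijection from 2-cells $p', \vec s \tto p$ to equivariant 2-cells $p'(\ell,1), \vec s \tto p(\ell,1)$.
\end{lemma}

\begin{proof}
The first claim follows by bending on the right, which does not affect equivariance. For the second, sending $\phi$ to $\phi(g \dd z, s)$ identifies the equivariant 2-cells $p'(\ell,1), \vec s \tto p(\ell,1)$ with the equivariant 2-cells $C(\ell,1), p', \vec s \tto p(\ell,1)$. It sends the restriction of $\psi$ to $g \dd \psi(z,s)$. Apply the sheaf condition to the chain $p', \vec s$.
\end{proof}

\begin{proposition}\label{nerve-sheaf}
Let $c = (e,p,\chi)$ be a cone.
\begin{enumerate}
\item If $p$ and $E(r,e)$ are sheaves, then $c$ is a nerve.
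\item If $j$ is dense, then $c$ is a nerve if and only if $p$ is a sheaf.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\epsilon \colon \vec s \tto E(r,e)$, define $\hat\epsilon \colon C(\ell,1), \vec s \tto p(\ell,1)$ by $\theta(\hat\epsilon(g,s)) = g^\sharp \dd \epsilon(s)$. By the definition of $\rtimes$ and by \eqref{theta},
\begin{equation}\label{hat1}
\chi(\hat\epsilon(g,s)) = (g^\sharp \dd \epsilon(s))^\rtimes, \qquad \widehat{\chi\psi}(g,s) = g \dd \psi(s)
\end{equation}
for every $\psi \colon \vec s \tto p$. Moreover,
\begin{equation}\label{hat2}
\theta(\hat\epsilon(m \dd g, s)) = m^\sharp \dd r(g) \dd \epsilon(s), \qquad \theta(m \dd \hat\epsilon(g,s)) = m^\sharp \dd (g^\sharp \dd \epsilon(s))^\rtimes.
\end{equation}

(1) Let $\epsilon$ be a morphism $r \to e$. By \eqref{r-morphism} and \eqref{hat2}, $\hat\epsilon$ is equivariant. So $\hat\epsilon(g,s) = g \dd \psi(s)$ for a unique $\psi$, and by \eqref{hat1} this is the only possible factorisation of $\epsilon$ through $\chi$. We have
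\[r(g) \dd \chi(\psi(s)) = \chi(g \dd \psi(s)) = (g^\sharp \dd \epsilon(s))^\rtimes = r(g) \dd \epsilon(s).\]
The uniqueness clause for the sheaf $E(r,e)$ gives $\chi\psi = \epsilon$.

(2) By density, $\epsilon \mapsto \hat\epsilon$ is a bijection onto the 2-cells $C(\ell,1), \vec s \tto p(\ell,1)$. Density also allows us to cancel $m^\sharp$ in \eqref{hat2}, so $\hat\epsilon$ is equivariant exactly when $\epsilon$ satisfies \eqref{r-morphism}. By the second equation of \eqref{hat1}, the two universal properties coincide.
\end{proof}

\begin{definition}
The resolution has the \emph{nerve property} if every algebra has the form $\Phi c$, and $\Phi$ is bijective on graded morphisms.
\end{definition}

Equivalently, by Lemma~\ref{nerves}, every algebra admits a nerve and every cone is a nerve. This expresses the conclusion of the nerve theorem without presupposing that either side is representable.

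\begin{proposition}\label{effective}
If $\ell$ is effective, then the resolution has the nerve property. The converse holds when $j = y_A$.
\end{proposition}

\begin{proof}
For an algebra $(e,\rtimes)$, the algebra laws make $E(j,e)$ a module, with
\begin{equation}\label{module}
m \cdot x = m^\sharp \dd x^\rtimes.
\end{equation}
Suppose $\ell$ is effective. Every cone is a nerve, by Proposition~\ref{nerve-sheaf}(1). Given an algebra, choose an isomorphism of modules $\theta \colon p(\ell,1) \cong E(j,e)$. Then $\theta(z)^\rtimes \colon p(\ell,1) \tto E(r\ell, e)$ is equivariant, since
\[\theta(m \dd z)^\rtimes = (m^\sharp \dd \theta(z)^\rtimes)^\rtimes = r(m) \dd \theta(z)^\rtimes.\]
By Lemma~\ref{sheaf-lemma}, it is the restriction of some $\chi \colon p \tto E(r,e)$. As $\eta \dd \chi(z) = \theta(z)$, we obtain a cone inducing the given algebra.

Now suppose $j = y_A$ and the nerve property holds. Every loose-cell into $A$ is isomorphic to some $E(j,e)$. Hence every loose-cell into $C$ underlies a cone by Lemma~\ref{dense-cones}, and is a sheaf by Proposition~\ref{nerve-sheaf}(2). Given a module structure on $E(j,e)$, density provides a unique $\rtimes$ satisfying \eqref{module}. The unit law for the module is the first algebra law. The associativity law reads
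\[m^\sharp \dd r(m') \dd x^\rtimes = m^\sharp \dd (m'^\sharp \dd x^\rtimes)^\rtimes,\]
and cancelling $m^\sharp$ gives the second. This algebra is induced by a cone, whose $\theta$ is an isomorphism of modules by \eqref{theta}.
\end{proof}

\section{The formal nerve theorem}\label{formal}

We are now ready for the main results. The first is the part of the nerve theorem that holds in every virtual equipment.

\begin{theorem}[Nerve theorem, with sheaves]\label{unconditional}
Let $\ell \dashv_j r$ be a resolution of a $j$-monad $T$ in a virtual equipment.
\begin{enumerate}
\item An algebra $u \colon U \to E$ is universal if and only if every algebra admits a nerve and the nerve of $u$ is universal among nerves.
\item If $u$ is a universal algebra and there is a universal cone, with domain $P$, then the tight-cell $n \colon U \to P$ classifying the nerve of $u$ is fully faithful and has a left adjoint.
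\item If $j$ is dense and $u$ is a universal algebra, then the comparison $i \colon C \to U$ is dense.
\item Suppose $j$ is dense, $A$ admits a presheaf object, and $\ell$ admits a sheaf object $S$. Then every universal algebra is a bipullback of $\ell^* \colon S \to \Ps A$ along $n_j$. Conversely, such a bipullback is a universal algebra if every algebra admits a nerve.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Lemma~\ref{existence}(1), either side implies that every algebra admits a nerve. By Lemma~\ref{nerves}, the restriction of $\Phi$ to nerves is then surjective, and bijective on graded morphisms. Apply Remark~\ref{transfer}.

(2) Let $c$ be the universal cone and $N$ the nerve of $u$, so that $cn \cong N$. Choose $L \colon P \to U$ with $uL \cong \Phi c$. By (U2) and Lemma~\ref{nerves}(3), the following are in bijection, naturally in $\vec s$: 2-cells $\vec s \tto P(1,n)$; graded morphisms $c \to N$; graded morphisms $\Phi c \to u$; and 2-cells $\vec s \tto U(L,1)$. Hence $P(1,n) \cong U(L,1)$, that is, $L \dashv n$. By (1), the 2-cells $\vec s \tto U(1,1)$ correspond to graded endomorphisms of $N$, and hence, by composition with $n({-})$, to 2-cells $\vec s \tto P(n,n)$. So $n$ is fully faithful.

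(3) The nerve $N$ of $u$ has loose-cell $U(i,1)$. By (1), sending $\alpha$ to $(u(\alpha(s)),\ z \dd \alpha(s))$ is a bijection from 2-cells $\vec s \tto U(1,1)$ to graded endomorphisms of $N$. For each $\psi \colon U(i,1), \vec s \tto U(i,1)$, there is exactly one $\epsilon$ satisfying \eqref{theta-morphism}, because $\theta$ is invertible and $j$ is dense. By Lemma~\ref{dense-cones}, every $\psi$ therefore occurs in exactly one endomorphism of $N$. So $U(i,1)$ is dense.

(4) By Lemma~\ref{sheaf-lemma} and Proposition~\ref{nerve-sheaf}(2), the class of cones in Lemma~\ref{bipullback} is the class of nerves. Apply (1).
\end{proof}

Next we determine when the sheaf condition can be omitted. Call the resolution \emph{conservative} if an ungraded morphism of cones $(\epsilon, \psi)$ is invertible whenever $\epsilon$ is.

\begin{theorem}\label{criterion}
Let $\ell \dashv_j r$ be a resolution of a $j$-monad $T$ in a virtual equipment.
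\begin{enumerate}
\item The resolution has the nerve property if and only if it is conservative and every algebra admits a nerve.
\item In that case, a cone $c$ is universal if and only if $\Phi c$ is, and the comparison into any universal algebra is fully faithful.
\item Conversely, if $c$ and $\Phi c$ are both universal for some cone $c$, then the resolution has the nerve property.
\item If $(e,p,\chi)$ is a universal cone, then the resolution is conservative if and only if the tight-cell $e$ is conservative.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) If the nerve property holds, then every algebra admits a nerve. Also $\Phi$ reflects isomorphisms, so the resolution is conservative. For the converse, let $c$ be a cone and let $c'$ be a nerve of $\Phi c$. By Lemma~\ref{nerves}(3), the identity on $\Phi c$ lifts to a morphism $(1,\psi) \colon c \to c'$. This is invertible by conservativity, so $c$ is a nerve.

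(2) The first claim is Remark~\ref{transfer}. For the second, $C(1,1)$ is a nerve of $r$, as $c_0$ is a cone. So is $U(i,i)$, by Lemma~\ref{existence}(1). The 2-cell $i({-})$ commutes with their universal morphisms, and is thus invertible.

(3) Every algebra admits a nerve, by Lemma~\ref{existence}(1). By (U2) for $c$ and for $\Phi c$, the assignment $\Phi$ is bijective on graded morphisms $cf \to cf'$. By (U1) for $c$, it is bijective on all graded morphisms.

(4) By (U1) and (U2), every ungraded morphism of cones is isomorphic to one induced by a 2-cell $\alpha \colon f \tto f'$. That morphism is invertible exactly when $\alpha$ is, and its first component is $e\alpha$.
\end{proof}

\begin{corollary}[Nerve theorem]\label{main}
Let $j \colon A \to E$ be a dense tight-cell in a virtual equipment. Let $\ell \dashv_j r$ be a resolution of a $j$-monad $T$ with apex $C$, and suppose $A$ and $C$ admit presheaf objects. The following are equivalent.
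\begin{itemize}
\item[(a)] $T$ admits a universal algebra, for which \eqref{square} is a bipullback.
\item[(b)] The bipullback of $\ell^*$ along $n_j$ exists, its projection to $E$ is conservative, and every algebra admits a nerve.
\end{itemize}
In this case, $i$ is dense and fully faithful. The last clause of \textup{(b)} may be omitted if $T$ admits a universal algebra or $\X$ has local equalisers.
\end{corollary}

\begin{proof}
By Lemma~\ref{bipullback}, bipullbacks correspond to universal cones. The square \eqref{square} is the one corresponding to the nerve $U(i,1) = \pi_C(1,n_i)$ of the universal algebra. Thus (a) implies (b) by parts (3), (1) and (4) of Theorem~\ref{criterion}, and (b) implies (a) by parts (4), (1) and (2). The remaining claims follow from Theorems~\ref{unconditional}(3) and~\ref{criterion}(2), and Lemma~\ref{existence}.
\end{proof}

\section{Counterexamples}\label{counterexamples}

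We show that each of the two conditions in Theorem~\ref{criterion}(1) can fail while the other holds. In both examples the resolution is the Kleisli resolution and all universal properties are strict. So all the hypotheses of \cite[Theorem 7.14]{AM25} hold except exactness.

\subsection{An algebra object that is not a pullback}

The first example uses a finite version of Berry's stable maps \cite{Ber78}. Call a pair of elements of a poset \emph{bounded} if it has an upper bound. Define $\mathbb S$ as follows.
\begin{itemize}
\item Objects are finite posets in which every bounded pair has a meet.
\item Tight-cells are monotone maps preserving meets of bounded pairs.
\item Loose-cells $X \lto Y$ are relations $p \subseteq Y \times X$, closed downwards in $Y$ and upwards in $X$, for which each set $\{x \mid (y,x) \in p\}$ is closed under meets of bounded pairs.
\item There is a unique 2-cell $p_1, \ldots, p_n \tto q$ when the relational composite is contained in $q$, and none otherwise.
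\end{itemize}
The order relations are loose-cells, and loose-cells are closed under restriction along tight-cells. So $\mathbb S$ is a strict virtual equipment. It has no non-identity invertible 2-cells, so universal and strictly universal structures coincide.

\begin{theorem}\label{counter1}
The virtual equipment $\mathbb S$ admits all presheaf objects, pullbacks and algebra objects. For each $n \geq 2$, there is a relative monad $T$ in $\mathbb S$ with dense root and an opalgebra object, such that:
\begin{enumerate}
\item $\Alg(T)$ has $2^n + 1$ elements, whereas the pullback of $k_T^*$ along $n_j$ is the strictly larger lattice of down-sets of the $n$-cube;
\item $i_T$ is fully faithful if and only if $n = 2$;
\item $\Alg(T)$ is not the pullback of $k^*$ along $n_j$ for any tight-cell $k$ out of $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Ps Y$ be the lattice of down-sets of $Y$, with the membership relation, which is dense. A monotone relation $p$ is a loose-cell exactly when $x \mapsto \{y \mid (y,x) \in p\}$ preserves meets of bounded pairs. So $\Ps Y$ is a presheaf object. Pullbacks are computed as for posets, with componentwise meets. The algebra object of a $j$-monad is the subposet
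\[\{e \in E \mid ja \leq e \text{ implies } ta \leq e, \text{ for all } a \in A\},\]
which is closed under all meets that exist in $E$.

Let $A = \{0, 1, \ldots, n\}$ be discrete, let $E = \Ps A$ be its powerset, and let $j = y_A$. Put $t(0) = A$ and $t(a) = \{a\}$ for $a \neq 0$. This defines a $j$-monad $T$. Its algebra object comprises $A$ and the subsets of $\{1, \ldots, n\}$, so it has $2^n + 1$ elements.

An opalgebra is a function $f \colon A \to B$ with $fa \leq f0$ for all $a$. Let $K$ be the set of subsets of $\{1, \ldots, n\}$ under reverse inclusion. Define $k_T(0) = \emptyset$ and $k_T(a) = \{a\}$ for $a \neq 0$. Every pair in $K$ is bounded, and every nonempty subset is a meet of singletons. Hence each opalgebra $f$ extends to a unique tight-cell $K \to B$, namely
\[\bar f(S) = \bigwedge_{a \in S \cup \{0\}} fa.\]
Suppose there is a 2-cell $\vec s, B(1,f) \tto B'(1,f')$. Let $b'$ be related to $b$ by $\vec s$, and let $b \leq \bar f(S)$. For each $a \in S \cup \{0\}$ we have $b \leq fa$, and so $b' \leq f'a$. Thus $b' \leq \bar f'(S)$. This is the two-dimensional universal property, so $k_T$ is an opalgebra object.

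(1) Since $n_j$ is the identity, the pullback is $\Ps K$. The map $k_T^*$ has image $\Alg(T)$. It is not injective, because the least element of $K$ is not in the image of $k_T$, so that the two smallest down-sets have the same restriction.

(2) The comparison sends $\emptyset$ to $A$, sends each singleton to itself, and sends every other subset to $\emptyset$. This is an order embedding exactly when $n = 2$.

(3) Such a pullback would give an isomorphism $\Ps K' \cong \Alg(T)$ for some object $K'$. Then $K'$ would be isomorphic to the poset of join-irreducible elements of $\Alg(T)$, which are $\{1\}, \ldots, \{n\}$ and $A$. In this poset the bounded pair $\{1\}, \{2\}$ has no meet.
\end{proof}

\begin{remark}
For $n = 2, 3, 4$, the algebra object has $5, 9, 17$ elements, and the pullback has $6, 20, 168$. The sheaves are the down-sets of $K$ containing every $S$ with at least two elements. There are $2^n + 1$ of these, in agreement with Theorem~\ref{unconditional}.
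\end{remark}

\subsection{A pullback that is not an algebra object}

\begin{theorem}\label{counter2}
There is a strict virtual equipment containing a relative monad $T$ with dense root and an opalgebra object, such that $A$ and $\Opalg(T)$ admit presheaf objects, the pullback of $k_T^*$ along $n_j$ exists and has conservative projection, but $T$ admits no universal algebra.
\end{theorem}

\begin{proof}
Let $G$ be the group of order two, and let $BG$ be the corresponding one-object category. Call a $G$-set \emph{exceptional} if it has three elements and nontrivial action. Let $F$ be the category of finite sets, and let $Q$ be the category of finite $G$-sets that are not exceptional.

Consider the following part of $\Cat$. The objects are $1$, $BG$, $F$ and $Q$, and the tight-cells are all functors between them. The loose-cells $p \colon D \lto X$ are the distributors valued in finite sets such that $p(f{-}, d)$ is not exceptional for any $f \colon BG \to X$ and $d \in D$. All natural transformations are 2-cells. The loose-cells are closed under restriction, so we have a strict virtual equipment provided that no $X(f{-}, x)$ is exceptional.

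For $X = 1$ or $X = BG$, this set has at most two elements. For the other cases, note that an exceptional product has an exceptional factor, as $3$ is prime. If $X = F$, then $f$ is a $G$-set, and $F(f{-},x)$ is a product indexed by its orbits. Each factor has trivial action or has $|x|^2$ elements. If $X = Q$, then $f$ is a $(G \times G)$-set, where the first copy of $G$ gives the object of $Q$, and $Q(f{-},x)$ is again a product indexed by the orbits. An orbit whose stabiliser contains $1 \times G$ contributes a factor with trivial action. The remaining stabilisers are the trivial subgroup, $G \times 1$, and the diagonal. They contribute, respectively, a factor with $|x|^2$ elements, a factor with $|x^G|^2$ elements, and a copy of $x$. None of these is exceptional.

By construction, $F$ is a presheaf object for $1$, and $Q$ is a presheaf object for $BG$. Let $j = y_1 \colon 1 \to F$, and let $T$ be the $j$-monad with carrier $G$ whose algebras are $G$-sets. Its opalgebra object in $\Cat$ is $BG$. Its pullback in $\Cat$, of $k_T^* \colon Q \to F$ along $n_j$, is isomorphic to $Q$, with the forgetful functor as projection. Both universal properties persist in our equipment, since it contains all tight-cells and 2-cells with the given frames. The pullback is also a bipullback, since actions can be transported along bijections, and the projection is conservative.

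An exceptional $G$-set is an algebra with domain $1$, and it is not induced by any cone. Hence it has no nerve, and by Lemma~\ref{existence}(1) there is no universal algebra.
\end{proof}

\section{The nerve theorem from tensor products}\label{tensors}

In the presence of suitable local colimits, conservativity becomes a property of $\ell$ alone, and it is one that opalgebra objects possess. In this section, $h$ and $h'$ range over $C(1,\ell)$.

\begin{definition}
Let $q$ be an $\ell$-module. A 2-cell $\phi \colon \vec u, C(1,\ell), q, \vec s \tto w$ is \emph{balanced} if $\phi(u, h \dd m, x, s) = \phi(u, h, m \cdot x, s)$. A \emph{tensor product} for $q$ is a balanced 2-cell $h \otimes x \colon C(1,\ell), q \tto \ell_! q$ through which every such $\phi$ factors, by a unique 2-cell $\vec u, \ell_! q, \vec s \tto w$. We call $\ell$ \emph{Cauchy surjective} if $h \dd g \colon C(1,\ell), C(\ell,1) \tto C(1,1)$ is a tensor product.
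\end{definition}

\begin{lemma}\label{tensor-unit}
The 2-cell $1 \otimes x \colon q \tto (\ell_! q)(\ell,1)$ is an isomorphism of modules.
\end{lemma}

\begin{proof}
It is equivariant, since $1 \otimes (m \cdot x) = m \otimes x = m \dd (1 \otimes x)$. The 2-cell $(g \dd h) \cdot x$ is balanced, so there is a unique $\beta \colon (\ell_! q)(\ell,1) \tto q$ with $\beta(g \dd (h \otimes x)) = (g \dd h) \cdot x$. Then $\beta(1 \otimes x) = x$, and
\[1 \otimes \beta(g \dd (h \otimes x)) = (g \dd h) \otimes x = g \dd (h \otimes x).\]
By uniqueness, $\beta$ is the required inverse.
\end{proof}

\begin{lemma}\label{cauchy}
If $\ell$ is Cauchy surjective, then every loose-cell into $C$ is a sheaf. The converse holds if every object admits a presheaf object.
\end{lemma}

\begin{proof}
Bending identifies equivariant 2-cells $C(\ell,1), \vec s \tto p(\ell,1)$ with balanced 2-cells $C(1,\ell), C(\ell,1), \vec s \tto p$. It also identifies 2-cells $\vec s \tto p$ with 2-cells $C(1,1), \vec s \tto p$. So the sheaf condition for $p$ is the universal property of the tensor product in the case that $\vec u$ is empty and $w = p$. If all presheaf objects exist, then so do all right lifts. The general case then reduces to this one, on replacing $w$ by its iterated right lift through $\vec u$.
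\end{proof}

\begin{theorem}\label{tensor-theorem}
Let $\ell \dashv_j r$ be a resolution for which the module $C(\ell,1)$ admits a tensor product. Then \textup{(a)} and \textup{(b)} below are equivalent, and are equivalent to \textup{(c)} if $C$ admits a presheaf object.
\begin{itemize}
\item[(a)] The resolution is conservative.
\item[(b)] $\ell$ is Cauchy surjective.
\item[(c)] $\ell$ is liberal.
\end{itemize}
If every module admits a tensor product, then \textup{(a)} is equivalent to the nerve property.
\end{theorem}

\begin{proof}
Write $\gamma = \ell_! C(\ell,1)$, and define $\kappa \colon \gamma \tto C(1,1)$ by $\kappa(h \otimes g) = h \dd g$. Then (b) says that $\kappa$ is invertible.

(a) implies (b). Since $\kappa(1 \otimes g) = g$, the restriction $\kappa(\ell,1)$ is invertible by Lemma~\ref{tensor-unit}. So $(r, \gamma, r(\kappa({-})))$ is a cone, and $(1,\kappa)$ is a morphism from it to $c_0$. Hence $\kappa$ is invertible.

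(b) implies (a). Every cone is a nerve, by Lemma~\ref{cauchy} and Proposition~\ref{nerve-sheaf}(1). So $\Phi$ reflects isomorphisms.

(b) implies (c). Let $\alpha \colon f \tto f'$ be a 2-cell between tight-cells $C \to B$, with $\alpha\ell$ invertible. Then $B(\alpha,1) \colon B(f',1) \tto B(f,1)$ is a 2-cell between sheaves whose restriction along $\ell$ is invertible. The inverse of the restriction is equivariant, so by Lemma~\ref{sheaf-lemma} it lifts to an inverse of $B(\alpha,1)$. Hence $\alpha$ is invertible.

(c) implies (b). The restriction $\kappa(1,\ell)$ has inverse $h \mapsto h \otimes 1$. Indeed, $\kappa(h \otimes 1) = h$, and
\[\kappa((h \otimes g) \dd h') \otimes 1 = (h \dd g \dd h') \otimes 1 = h \otimes (g \dd h') = (h \otimes g) \dd h'.\]
Under the universal property of $\Ps C$, the 2-cell $\kappa$ corresponds to a 2-cell $\breve\kappa \colon \breve\gamma \tto y_C$, and $\kappa(1,\ell)$ corresponds to $\breve\kappa\ell$. As $\ell$ is liberal, $\breve\kappa$ is invertible, and so is $\kappa$.

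Finally, if (b) holds and every module admits a tensor product, then $\ell$ is effective by Lemmas~\ref{tensor-unit} and~\ref{cauchy}. Proposition~\ref{effective} gives the nerve property. The reverse implication is in Theorem~\ref{criterion}(1).
\end{proof}

\begin{corollary}\label{coequalisers}
Suppose that $T$ admits an opalgebra object, that $\Opalg(T)$ admits a presheaf object, and that every $k_T$-module admits a tensor product. Then the Kleisli resolution has the nerve property. In particular, if $j$ is dense and $A$ admits a presheaf object, then the universal algebras are precisely the bipullbacks of $k_T^*$ along $n_j$.

The assumption on modules holds whenever $\X$ has composites of loose-cells, and local reflexive coequalisers preserved by composition on each side.
\end{corollary}

\begin{proof}
Restriction along $k_T$ is a bijection from 2-cells $f \tto f'$ to the 2-cells $fk_T \tto f'k_T$ that commute with the actions of $E(j,T)$. The inverse of an invertible 2-cell of the latter kind also commutes with the actions. So $k_T$ is liberal, and we may apply Theorems~\ref{tensor-theorem} and~\ref{criterion}(2) and Lemma~\ref{bipullback}. For the last claim, $\ell_! q$ is the coequaliser of the reflexive pair $C(1,\ell) \odot C(\ell,\ell) \odot q \rightrightarrows C(1,\ell) \odot q$.
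\end{proof}

\section{The enriched nerve theorem}\label{enriched}

We now specialise to categories enriched in a complete and cocomplete, left- and right-closed monoidal category $\V$. For the Kleisli resolution, the nerve theorem is \cite[Theorem 8.8]{AM25}. We obtain a statement for every small resolution.

\begin{theorem}\label{enriched-theorem}
Let $j \colon A \to E$ be a dense $\V$-functor, and let $\ell \dashv_j r$ be a resolution of a $j$-monad $T$ with apex $C$, where $A$ and $C$ are small. Let $\iota \colon C' \to C$ be the full image of $\ell$.
\begin{enumerate}
\item The $\V$-functor $n_i \colon \Alg(T) \to \Ps C$ is fully faithful. A presheaf $p$ lies in its essential image if and only if $\ell^* p$ lies in the essential image of $n_j$ and the canonical map $p(c) \to \Ps C'(C(\iota{-}, c), \iota^* p)$ is invertible for every $c \in C$.
\item $\Alg(T)$ is reflective in the bipullback of $\ell^*$ along $n_j$. It is equivalent to the whole bipullback, by \eqref{square}, if and only if composition
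\[\int^{a \in C'} C(c, \iota a) \otimes C(\iota a, c') \to C(c,c')\]
is invertible for all $c, c' \in C$. For $\V = \Set$, this holds if and only if every object of $C$ is a retract of an object $\ell a$.
\end{enumerate}
\end{theorem}

\begin{proof}
The algebra object exists by \cite[Corollary 8.20]{AM24}, and the presheaf objects exist by \cite[Proposition 8.5]{AM25}. The bipullback is the iso-comma $\V$-category, whose hom-objects are pullbacks in $\V$.

An $\ell$-module is the same as a distributor into $C'$, and the equivariant 2-cells are the 2-cells between such distributors. So $p$ is a sheaf exactly when it is the right lift $p(\iota,1) \rf C(\iota,1)$, which is the condition on $p(c)$ in (1). Part (1) now follows from Theorem~\ref{unconditional}(3), Proposition~\ref{nerve-sheaf}(2) and Lemma~\ref{existence}(1), applied to cones whose domain is the unit $\V$-category.

Similarly, the tensor product of a module $q$ is the composite $C(1,\iota) \odot q$, which is given by a small coend. So the condition in (2) is Cauchy surjectivity, and (2) follows from Theorems~\ref{unconditional}(2), \ref{criterion} and~\ref{tensor-theorem}. For $\V = \Set$, invertibility at $c' = c$ factors $1_c$ through some $\ell a$. Conversely, the map is invertible when $c' \in C'$ by the Yoneda lemma, and hence also when $c'$ is a retract of such an object.
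\end{proof}

\section{Exactness from the nerve theorem}\label{exactness}

We conclude with a converse. The definition of exactness in \cite[Definition 5.2]{AM25} asserts several equalities between loose-cells. Relaxing these to isomorphisms gives the following notion, which every exact virtual equipment satisfies.

\begin{definition}
A virtual equipment is \emph{exact up to isomorphism} if each loose-monad $M$ on an object $A$ admits a \emph{collapse}, namely a tight-cell $k \colon A \to K$ with an isomorphism of loose-monads $M \cong K(k,k)$, such that the following hold.
\begin{itemize}
\item[(X1)] Each loose-monad morphism $M \tto B(f,f)$ is induced by a unique tight-cell $\bar f \colon K \to B$ with $\bar f k = f$.
\item[(X2)] Each bimodule $M' \lto M$ is isomorphic to $p(k,k')$ for some $p \colon K' \lto K$.
\item[(X3)] Given collapses $k_i \colon A_i \to K_i$ for $0 \leq i \leq n$, and loose-cells $p_i \colon K_i \lto K_{i-1}$ and $q \colon K_n \lto K_0$, restriction is a bijection from 2-cells $p_1, \ldots, p_n \tto q$ to loose-monad transformations
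\[p_1(k_0,k_1), \ldots, p_n(k_{n-1},k_n) \tto q(k_0,k_n).\]
\end{itemize}
\end{definition}

Here a loose-monad transformation is a 2-cell that commutes with the action of the loose-monad at each object of its frame \cite[Definition 3.7]{AM25}. By (X1), collapses are unique up to isomorphism, and we may take the collapse of a loose-identity to be the identity.

\begin{lemma}\label{exact-effective}
If $\X$ is exact up to isomorphism, then every collapse is effective. Consequently, every Kleisli resolution has the nerve property.
\end{lemma}

\begin{proof}
Taking $M'$ to be a loose-identity in (X2) shows that every module is isomorphic to a restriction. For $p \colon D \lto K$, apply (X3) to 2-cells $K(1,1), \vec s \tto p$, using the collapse $k$ at the leftmost object and identities elsewhere. This is the sheaf condition for $p$. An opalgebra object $k_T$ satisfies (X1) for $E(j,T)$, so it is isomorphic to the collapse, and Proposition~\ref{effective} applies.
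\end{proof}

\begin{theorem}\label{converse}
Let $\X$ be a virtual equipment in which every object admits a presheaf object and every relative monad admits an opalgebra object. The following are equivalent.
\begin{itemize}
\item[(a)] $\X$ is exact up to isomorphism.
\item[(b)] The Kleisli resolution of every relative monad has the nerve property.
\item[(c)] For every object $A$ and $y_A$-monad $T$, the bipullback of $k_T^*$ along $n_{y_A}$ is a universal $T$-algebra.
\end{itemize}
\end{theorem}

\begin{proof}
Lemma~\ref{exact-effective} shows that (a) implies (b). The bipullback in (c) exists because $n_{y_A} \cong 1$. So, by Theorem~\ref{criterion}, (c) is equivalent to the nerve property for these monads, and follows from (b).

Assume (c), and let $M$ be a loose-monad on $A$. By \cite[Theorem 9.1]{AM25}, $M \cong \Ps A(y_A, T)$ for some $y_A$-monad $T$. Let $k \colon A \to K$ be its opalgebra object. Then $M \cong K(k,k)$, and (X1) holds. Moreover, $k$ is effective by Proposition~\ref{effective}, and is thus Cauchy surjective by Lemma~\ref{cauchy}.

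For (X3), insert a loose-identity $K_i(1,1)$ at each of the $n+1$ objects of the chain $p_1, \ldots, p_n$, and apply Cauchy surjectivity to each in turn. This identifies the 2-cells $p_1, \ldots, p_n \tto q$ with those 2-cells
\[K_0(1,k_0), K_0(k_0,1), p_1, K_1(1,k_1), K_1(k_1,1), \ldots, p_n, K_n(1,k_n), K_n(k_n,1) \tto q\]
that are balanced at every $A_i$. At each step, the uniqueness of factorisations ensures that being balanced at the other objects is preserved and reflected. Now compose each $p_i$ with its two neighbours, and bend the two outermost loose-cells. We obtain the 2-cells $p_1(k_0,k_1), \ldots, p_n(k_{n-1},k_n) \tto q(k_0,k_n)$, and the $n+1$ balancing equations become the laws for a loose-monad transformation. When $n = 0$, the single equation becomes $m \dd \phi = \phi \dd m$, as required.

For (X2), let $q \colon M' \lto M$ be a bimodule. Since $k$ is effective, $q \cong p(k,1)$ as left modules, for some $p \colon A' \lto K$. The right action of $M'$ on $p(k,1)$ is equivariant. By Lemma~\ref{sheaf-lemma}, it is the restriction of a unique 2-cell $p, M' \tto p$, which is an action by uniqueness. By density of $\pi_K$, this action is a loose-monad morphism $M' \tto \Ps K(\breve p, \breve p)$. By (X1), it is induced by a tight-cell $f \colon K' \to \Ps K$ with $fk' = \breve p$. The loose-cell $\pi_K(1,f)$ then restricts to a bimodule isomorphic to $q$.
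\end{proof}

\begin{example}
The hypotheses of Corollary~\ref{coequalisers} do not force exactness. Consider finite lattices, monotone maps and monotone relations. This equipment has presheaf objects, composites, and (trivially) stable local reflexive coequalisers, so the nerve theorem holds for every relative monad with dense root that has an opalgebra object. Let $A$ be the six-element lattice with four atoms $a, b, c, d$, and let $M$ extend its order by $a, b \leq c, d$. A collapse $k \colon A \to K$ of $M$ would be effective. Down-sets of $K$ would then be determined by their preimages, so $k$ would be surjective, and $K \cong (A, M)$. But $(A,M)$ is not a lattice.
\end{example}

\appendix

\section{Strictness}\label{strictness}

It remains to explain how the strict theorem is recovered. Let $j$ be dense, and call a cone \emph{strict} if $\theta$ is an identity. By Lemma~\ref{dense-cones}, the strictly universal strict cones are the \emph{semanticisers} of \cite[Definition 6.4]{AM25}. When $A$ and $C$ admit presheaf objects, these are the pullbacks of $\ell^*$ along $n_j$ \cite[Lemma 7.13]{AM25}.

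\begin{proposition}\label{strict}
Let $j$ be dense, and let $\ell \dashv_j r$ have the nerve property. Suppose that, for each $p \colon D \lto C$, every isomorphism with domain $p(\ell,1)$ is the restriction of a unique isomorphism with domain $p$. Then a strict cone $c$ is a semanticiser if and only if $\Phi c$ is an algebra object. Moreover, every algebra is induced by a unique strict cone.
\end{proposition}

\begin{proof}
Every algebra is induced by a cone $(e,p,\theta)$. Lifting $\theta$ gives a strict cone that is isomorphic to it over $1_e$, and so induces the same algebra. Two strict cones inducing the same algebra are related by an isomorphism $(1,\psi)$. By \eqref{theta-morphism}, $\psi(\ell,1)$ is an identity, so $\psi$ is an identity by uniqueness of lifts. Thus $\Phi$ is a bijection from strict cones to algebras. It is bijective on graded morphisms and commutes with restriction, so it preserves and reflects strict universality.
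\end{proof}

Suppose that $\X$ is exact in the sense of \cite{AM25}, so that opalgebra objects exist and are collapses \cite[Theorem 6.2]{AM25}. The Kleisli resolution has the nerve property by Lemma~\ref{exact-effective}. By the definition of exactness, $p \mapsto p(k_T,1)$ is an isomorphism from the category of loose-cells $D \lto \Opalg(T)$ to the category of modules with domain $D$. Module structures transport uniquely along isomorphisms, so the lifting condition of Proposition~\ref{strict} holds. Together with Theorems~\ref{unconditional}(3) and~\ref{criterion}(2), this recovers \cite[Theorems 6.8 and 7.14]{AM25}.

\end{document}
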